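# A Revelation Principle for Rationalizable Implementation of Correspondences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Which incentive constraints does a planner face when her goal is set-valued and agents play rationalizable strategies? We answer this question for well-behaved mechanisms, those in which best replies always exist. The relevant constraint is Optimistic Incentive Compatibility (OIC): truth-telling must be optimal for an agent who values every set of outcomes by its best element. With type diversity and small fines that are never paid, a convex-valued goal can be approximately guaranteed if and only if it contains an OIC correspondence. For quasi-linear environments with responsive decision rules, we also characterize exact implementation. Finally, any gain over Bayesian incentive compatibility requires uncountably many messages for at least two agents.

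## 1 Introduction

What can a planner guarantee if rationality is commonly believed, but agents may be wrong about each other's strategies? Under Bayesian equilibrium, the revelation principle reduces the incentive side of design to the linear inequalities of Bayesian Incentive Compatibility (BIC). This paper finds the corresponding inequalities for interim correlated rationalizability (Dekel, Fudenberg and Morris, 2007).

For single-valued goals, BIC remains necessary, and implementation has been studied in depth (Oury and Tercieux, 2012; Kunimoto, Saran and Serrano, 2020; Jain and Lombardi, 2022). Most goals are set-valued, however. Efficiency and voluntary participation determine when trade should occur, but not the price. For such goals BIC is no longer necessary (Kunimoto and Serrano, 2020).

The closest work is Kunimoto, Saran and Serrano (2025). They prove that *setwise incentive compatibility*, a condition much weaker than BIC, is necessary for implementing a correspondence. Their sufficient conditions rest instead on selections that make truth-telling dominant. Their mechanisms are well behaved, meaning that every belief has a best reply. This requirement is a standard response to the criticism of integer games (Jackson, 1992; Jackson, Palfrey and Srivastava, 1994). The distance between the two kinds of conditions leaves open which incentive constraints such mechanisms actually impose.

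We show that the answer is OIC. A correspondence implemented by a well-behaved mechanism must be OIC. More substantially, if the rationalizable outcomes of such a mechanism merely lie inside a convex-valued goal, the goal must *contain* an OIC correspondence (Theorem 1). For polyhedral goals, this is a linear feasibility problem.

Conversely, OIC and a monotonicity condition suffice for exact implementation, with no dominance assumption (Theorem 2). This yields two characterizations. Under type diversity, OIC characterizes virtual implementation (Theorem 3). In quasi-linear environments with responsive decision rules, strict OIC and an explicit condition on the decision rule characterize exact implementation (Theorem 4). Values may be interdependent, and beliefs are arbitrary.

We also identify what it takes to go beyond BIC. If all agents but one have countably many messages, the convex hull of an attained goal has a BIC selection (Theorem 5). For finite mechanisms this follows from equilibrium existence, but a countable game with best replies need not have an equilibrium. Impossibilities of the Myerson and Satterthwaite (1983) kind therefore apply to every countable well-behaved mechanism.

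Our necessity proofs use the fact that a best reply to rationalizable play is itself rationalizable. Rubbini (2023) isolates this consistency property for general solution concepts and derives from it incentive constraints that hold one agent at a time. Kneeland (2022) obtains such constraints for level-$k$ play. Section 5.2 shows that these are not sufficient here. Optimistic evaluation of sets is familiar as an assumption on voters (Duggan and Schwartz, 2000). Our agents maximize expected utility, and optimism arises from the range of beliefs they may hold.

Three limits should be stated. Type spaces are finite. Our constructions use arbitrarily small off-path fines, as in Abreu and Matsushima (1994), so we do not claim to subsume earlier sufficiency theorems. Outside the class of Theorem 4, our necessary and sufficient conditions for *exact* implementation do not coincide.

## 2 Model

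There are $n\ge2$ agents. Agent $i$ has a finite type set $T_i$ and beliefs $p_i(\cdot|t_i)\in\Delta(T_{-i})$, and $T=\prod_iT_i$. The outcome set $X$ is a compact convex subset of a Euclidean space, such as the lotteries over finitely many alternatives. Utilities $u_i(x,t)$ are affine in $x$.

A *correspondence* $F$ assigns a nonempty compact set $F(t)\subseteq X$ to each $t\in T$. A *selection* is a function $f$ with $f(t)\in F(t)$ for all $t$. Inclusions, convex hulls and Hausdorff limits of correspondences are taken profile by profile. Sums of sets are Minkowski sums.

A *mechanism* consists of standard Borel message spaces $M_i$, a Borel outcome function $g:M\to X$, and bounded Borel fines $\tau_i:M\to\mathbb R_+$, which may be identically zero. A *conjecture* $\lambda$ of agent $i$ assigns a Borel probability $\lambda(t_{-i})$ on $M_{-i}$ to each $t_{-i}$. Her payoff is
$$U_i(m_i,\lambda|t_i)=\sum_{t_{-i}}p_i(t_{-i}|t_i)\int\big[u_i(g(m),t)-\tau_i(m)\big]\,d\lambda(t_{-i}).$$
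The mechanism is *well behaved* if every type has a best reply to every conjecture.

Let $C$ be a family of sets $C_i(t_i)\subseteq M_i$. A conjecture is *concentrated on* $C$ if each $\lambda(t_{-i})$ gives probability one to a Borel subset of $\prod_{j\ne i}C_j(t_j)$. We call $C$ a *best-reply family* if every $m_i\in C_i(t_i)$ is a best reply of $t_i$ to such a conjecture. The union $R$ of all best-reply families is again one, and its members are the *rationalizable* messages. Write $R(t)=\prod_iR_i(t_i)$. Maximality of $R$ implies:

> **(★)** Every best reply of $t_i$ to a conjecture concentrated on $R$ belongs to $R_i(t_i)$.

A mechanism *attains* $F$ if, for every $t$, the set $R(t)$ is nonempty and every $m\in R(t)$ satisfies $g(m)\in F(t)$ and $\tau(m)=0$. It *implements* $F$ if, in addition, for every selection $f$ there are messages $\sigma_i(t_i)\in R_i(t_i)$ with $g(\sigma(t))=f(t)$ for all $t$.

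We call $F$ *attainable* or *implementable* if a **well-behaved** mechanism attains or implements it. It is *virtually attainable* if its closed $\varepsilon$-neighborhood in $X$ is attainable for every $\varepsilon>0$. It is *virtually implementable* if it is a limit of implementable correspondences.

A *menu rule* $Y$ for agent $i$ assigns a nonempty compact set $Y(t_{-i})\subseteq X$ to each $t_{-i}$. Its optimistic value is
$$V_i(Y|t_i)=\sum_{t_{-i}}p_i(t_{-i}|t_i)\max_{x\in Y(t_{-i})}u_i(x,t).$$

**Definition 1 (Optimistic Incentive Compatibility).** A correspondence $G$ is OIC if, for all $i$ and $t_i,r_i\in T_i$,
$$V_i(G(t_i,\cdot)|t_i)\ge V_i(G(r_i,\cdot)|t_i).$$
It is *strictly* OIC if the inequality is strict whenever $r_i\ne t_i$.

For single-valued $G$, these conditions are BIC and strict BIC. OIC is preserved under limits.

## 3 A Trading Example with Interdependent Values

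A buyer and a seller observe independent, uniformly distributed signals $b,s\in\{0,1\}$. The planner wants efficient trade at a price that both accept ex post. This goal is $F$ in the table, and $G$ is a smaller correspondence.

| $(b,s)$ | Cost | Value | Prices in $F$ | Prices in $G$ |
|---|---|---|---|---|
| $(0,0)$ | 0 | 2 | $[0,2]$ | $\{2\}$ |
| $(1,0)$ | 3 | 6 | $[3,6]$ | $[3,6]$ |
| $(0,1)$ | 4 | 3 | no trade | no trade |
| $(1,1)$ | 7 | 9 | $[7,9]$ | $\{7\}$ |

No selection of $F$ is BIC. Writing $x_{bs}$ for the price, the constraints of buyer type 1 and seller type 0 give
$$x_{10}\le 9-x_{11}+x_{00}\le4,\qquad x_{10}\ge x_{11}-x_{00}\ge5.$$
Nor does any selection make truth-telling dominant for either party. That would require $x_{00}=x_{10}$ for the buyer, or $x_{10}=x_{11}$ for the seller.

The goal $F$ is not OIC, since buyer type 1 has optimistic value $5/2$ from the truth and $3$ from lying. But $G$ is strictly OIC:

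| Type | Truth | Lie |
|---|---|---|
| Buyer 0 | $0$ | $-5/2$ |
| Buyer 1 | $5/2$ | $2$ |
| Seller 0 | $5/2$ | $2$ |
| Seller 1 | $0$ | $-3/2$ |

At $(1,0)$ the buyer counts on a price of 3 and the seller on a price of 6. Section 5.1 shows that a well-behaved mechanism implements $G$, and so attains the planner's goal exactly.

## 4 Results

Proofs are in Appendix A.

### 4.1 Necessity of OIC

**Theorem 1.** *(a) If $F$ is implementable, it is OIC. (b) If $F$ is attainable, its convex hull contains an OIC correspondence.*

Part (a) is a short mimicry argument. Part (b) is harder because the best outcomes at different $t_{-i}$ may require different messages from $i$, so she may be unable to obtain them together.

To prove it, we classify messages by the outcomes they can produce against each class of opposing messages, and refine this classification $N$ times. Each agent's optimistic payoff is measured one level finer for her own message than for her opponents'. Averaged over levels, the discrepancy telescopes to $O(1/N)$. An equilibrium of the resulting finite game then gives one correspondence that is nearly OIC for everyone.

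### 4.2 Sufficiency

The planner must also rule out lies that support one another. A *deception* $\beta$ specifies sets $\beta_i(t_i)\subseteq T_i$ with $t_i\in\beta_i(t_i)$. It is *trivial* if all these sets are singletons.

A *$\beta$-belief* of type $t_i$ is a probability $\pi$ over pairs $(r_{-i},\rho)\in T_{-i}\times\Delta(T_{-i})$ such that:

- $\int\rho\,d\pi=p_i(\cdot|t_i)$;
- almost surely, $\rho(t_{-i})>0$ implies $r_{-i}\in\beta_{-i}(t_{-i})$.

Here $r_{-i}$ is the opponents' report, and $\rho$ is the posterior on their types given their whole messages. Let
$$V_i(Y|t_i,\pi)=\int\max_{x\in Y(r_{-i})}\sum_{t_{-i}}\rho(t_{-i})u_i(x,t)\,d\pi.$$
A menu rule $Y$ is a *challenge* to $G$ if $V_i(Y|t_i')\le V_i(G(t_i',\cdot)|t_i')$ for every $t_i'\in T_i$.

**Definition 2 (Monotonicity).** $G$ is *monotone* if for every nontrivial deception $\beta$ there are $i$, $t_i$ and $r_i\in\beta_i(t_i)\setminus\{t_i\}$ such that every $\beta$-belief $\pi$ of $t_i$ admits a challenge $Y$ with
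$$V_i(Y|t_i,\pi)>V_i(G(r_i,\cdot)|t_i,\pi).$$

This adapts interim rationalizable monotonicity (Bergemann and Morris, 2008; Oury and Tercieux, 2012) to menus.

**Theorem 2.** *If $G$ is OIC and monotone, it is implementable. The fines can be bounded by any prescribed $\delta>0$.*

In the mechanism, reports determine a set of outcomes. Each agent also submits a sequence of integers, and an agent whose sequence eventually exceeds all the others chooses from the set. Against any conjecture, some sequence wins with probability one. Best replies therefore exist, and every agent reports as though the choice will be hers.

### 4.3 Two Characterizations

Let $\bar u_i(x|t_i)=\sum_{t_{-i}}p_i(t_{-i}|t_i)u_i(x,t)$. *Type diversity* holds if these functions are nonconstant and different types of the same agent order $X$ differently (compare Serrano and Vohra, 2005). It holds for generic utilities when $X$ has dimension at least two.

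**Theorem 3.** *Assume type diversity.*

*(a) $F$ is virtually implementable if and only if it is OIC.*

*(b) A convex-valued $F$ is virtually attainable if and only if it contains an OIC correspondence.*

*The "only if" statements hold without type diversity.*

The condition in (b) is finite-dimensional. It holds exactly when $F$ has selections $f^1,\dots,f^n$ such that, for all $i,t_i,r_i$,
$$\sum_{t_{-i}}p_i(t_{-i}|t_i)\,u_i(f^i(t),t)\ \ge\ \sum_{t_{-i}}p_i(t_{-i}|t_i)\max_j u_i(f^j(r_i,t_{-i}),t).\tag{1}$$
Given an OIC correspondence $G\subseteq F$, take $f^i(t)$ to be $i$'s favorite point of $G(t)$. Given (1), take $G(t)=\{f^1(t),\dots,f^n(t)\}$. When each $F(t)$ is a polytope, (1) is a linear feasibility problem.

Now consider a *quasi-linear environment*. Here $X=\Delta(D)\times[-L,L]^n$ for a finite decision set $D$, and utility from decision $d$ and transfers $y$ is $v_i(d,t)+y_i$. A decision rule $q:T\to D$ is *responsive* if $q(t_i,\cdot)\ne q(r_i,\cdot)$ whenever $t_i\ne r_i$.

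**Definition 3 (Self-Sustaining Deception).** A deception $\beta$ is *self-sustaining* for $q$ if, for all $i$, $t_i$ and $r_i\in\beta_i(t_i)$, there is a probability $\psi$ over pairs $(t_{-i},r_{-i})$ such that:

1. its first marginal is $p_i(\cdot|t_i)$, and $r_{-i}\in\beta_{-i}(t_{-i})$ on its support;
2. its second marginal is $p_i(\cdot|r_i)$;
3. for every $r_{-i}$, the decision $q(r)$ maximizes, over $d\in D$,
$$\Gamma(d,r_{-i})=\sum_{t_{-i}}\psi(t_{-i},r_{-i})\,[v_i(d,t)-v_i(d,r)].$$

Condition 2 says that no bet on the opponents' reports exposes the lie. Condition 3 says that no offer to change the decision does.

**Theorem 4.** *Let $q$ be responsive, and let $F(t)=\{q(t)\}\times P(t)$ with $P(t)\subset(-L,L)^n$ nonempty and compact. Then $F$ is implementable if and only if it is strictly OIC and $q$ has no nontrivial self-sustaining deception. The condition on $q$ is necessary even for attainability.*

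### 4.4 Countable Mechanisms

**Theorem 5.** *(a) Suppose a well-behaved mechanism attains $F$, and at most one agent has uncountably many rationalizable messages. Then the convex hull of $F$ has a BIC selection.*

*(b) Under type diversity, a convex-valued $F$ is virtually attainable by countable well-behaved mechanisms if and only if it has a BIC selection.*

With countably many messages, existence of best replies acts like compactness. Any message is nearly dominated by a finite lottery over a given type's rationalizable messages, uniformly over conjectures concentrated on $R$. These lotteries let us construct a single strategy profile in which mimicry does not pay.

## 5 Examples

### 5.1 Trade with Interdependent Values

In Section 3, the efficient rule is responsive and $G$ is strictly OIC. Take $L>9$, and let $\beta$ be self-sustaining.

If buyer type 0 reports 1, trade always occurs. Summing condition 3 over the seller's reports requires her expected value, $5/2$, to be at least that of type 1, which is $15/2$. Similarly, if seller type 1 reports 0, his expected cost $11/2$ must be at most $3/2$. So neither type lies under $\beta$.

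Both marginals of any $\psi$ are uniform, so $\psi$ must now be diagonal. If buyer type 1 reports 0, condition 3 at the no-trade profile requires $9-3\le0$. If seller type 0 reports 1, it requires $4-0\le0$. Hence $\beta$ is trivial.

By Theorem 4, $G$ is implementable, so $F$ is attainable. By Theorem 1, $F$ is not implementable. By Theorem 5, no countable well-behaved mechanism attains $F$, even virtually.

### 5.2 Incentives One Agent at a Time

Two agents have independent uniform types in $\{0,1\}$. Outcomes are $(x_1,x_2,a_1,a_2)\in[0,1]^4$, and $u_i=x_i+(2t_i-1)a_i/8$. Type diversity holds. The goal requires $a_i=t_i$, and
$$(x_1,x_2)=\begin{cases}(0,0)&\text{if }t_1=0,\\(0,1)&\text{if }t=(1,0),\\(b,b)\text{ for any }b\in[0,1]&\text{if }t=(1,1).\end{cases}$$
Truth-telling is strictly dominant for agent 1 when $b=0$, and for agent 2 when $b=1$.

Suppose the goal contained an OIC correspondence, and let $b^*$ be the largest value of $b$ it allows. Type 0 of agent 1 requires $b^*\le1/4$, while type 1 of agent 2 requires $b^*\ge3/4$. So the goal is not even virtually attainable. Both agents like a high $b$, and the planner cannot offer it to one without tempting the other.

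## 6 Applications

In a quasi-linear environment, let $q$ be responsive, with surplus $S(t)=\sum_iv_i(q(t),t)\ge0$. The budget-balanced, ex post individually rational outcomes are
$$F^q(t)=\{q(t)\}\times\Big\{y:\ \sum_iy_i=0,\ \ v_i(q(t),t)+y_i\ge0\text{ for all }i\Big\}.$$
Take $L$ large enough that these transfers are interior.

### 6.1 Budget Balance

**Corollary 1.** *If $F^q$ is attainable, then $q$ has no nontrivial self-sustaining deception, and there is a transfer rule $y$ such that $(q,y)$ is BIC and, for all $i$ and $t$,*
$$\sum_jy_j(t)\ge0,\qquad 0\le v_i(q(t),t)+y_i(t)\le S(t).$$
*Conversely, these conditions imply that $F^q$ is attainable if $(q,y)$ is strictly BIC.*

Up to ties, the planner faces the incentive constraints of a Bayesian planner who may run a deficit, provided that no agent is promised more than the whole surplus. No deficit occurs at any rationalizable profile.

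### 6.2 Private Values

**Corollary 2.** *Suppose values are private, beliefs have full support, and $q(t)$ is the unique efficient decision at every $t$. Then $F^q$ is implementable.*

This covers bilateral trade, public projects and partnership dissolution under the stated hypotheses. It is in line with the permissive results for trade in Kunimoto, Saran and Serrano (2025). With private values each agent's favorite selection is a Groves (1973) scheme, so dominant-strategy selections are available. Section 5.1 shows that with interdependent values the first best can be attainable when none exist.

## Appendix A Proofs

We use two elementary facts. The maximum of an affine function over a weighted average of sets is the weighted average of its maxima. The nonempty compact subsets of $X$ form a compact space in the Hausdorff metric. In the proofs of Theorems 1 and 5, we rescale payoffs so that $|u_i|\le1$.

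### Proof of Theorem 1

**(a)** Fix $i,t_i,r_i$. Choose a selection $f$ such that $f(r_i,t_{-i})$ maximizes $u_i(\cdot,t)$ on $F(r_i,t_{-i})$ for every $t_{-i}$. Let $\sigma$ be a rationalizable profile yielding $f$. Against $\sigma_{-i}$, the message $\sigma_i(r_i)$ gives type $t_i$ the payoff $V_i(F(r_i,\cdot)|t_i)$. Her best reply exists and is rationalizable by (★), so it gives at most $V_i(F(t_i,\cdot)|t_i)$. This proves OIC.

**(b)** Let $R_i=\bigcup_{t_i}R_i(t_i)$. Every profile in $\prod_iR_i$ belongs to some $R(t)$, so fines vanish there. Fix $\varepsilon>0$ and an integer $N\ge1$. Choose $\hat g:\prod_iR_i\to X$ with finite range such that
$$\|\hat g(m)-g(m)\|\le\varepsilon,\qquad |u_i(\hat g(m),t)-u_i(g(m),t)|\le\varepsilon$$
for all $m,i,t$. Write $h_i(K,t)=\max_{x\in K}u_i(x,t)$.

*Step 1: partitions.* Two messages in $R_i$ share a level-0 cell if they are rationalizable for the same types. They share a level-$(k+1)$ cell if they share a level-$k$ cell and
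$$\hat g(\{m_i\}\times Q)=\hat g(\{m_i'\}\times Q)$$
for every product $Q$ of the opponents' level-$k$ cells. By induction, each partition is finite.

Let $[\cdot]_k$ denote a level-$k$ cell, or a product of such cells, and define
$$O^k(m)=\hat g([m]_k),\qquad O_i^k(m)=\hat g(\{m_i\}\times[m_{-i}]_k).$$
By construction, $O_i^k(m)=\hat g([m_i]_{k+1}\times[m_{-i}]_k)$. Hence
$$O^{k+1}(m)\subseteq O_i^k(m)\subseteq O^k(m).$$
Put $w_i(m,t)=\frac1N\sum_{k=0}^{N-1}h_i(O_i^k(m),t)$. The inclusions give
$$0\le\frac1N\sum_{k=0}^{N-1}h_i(O^k(m),t)-w_i(m,t)\le\frac{h_i(O^0(m),t)-h_i(O^N(m),t)}N\le\frac2N.\tag{2}$$

*Step 2: an auxiliary game.* Consider the Bayesian game in which type $t_i$ chooses from $R_i(t_i)$ and has payoff $w_i$. Payoffs depend only on level-$N$ cells. Choosing one representative per cell and treating types as players, Nash's theorem gives an equilibrium $\sigma$ with finite supports.

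For any $m_i\in R_i$, let $\bar w_i(m_i|t_i)$ be its expected auxiliary payoff against $\sigma_{-i}$. We claim that
$$\bar w_i(m_i|t_i)\le\bar w_i(\sigma_i(t_i)|t_i)+2\varepsilon\quad\text{for every }m_i\in R_i,\tag{3}$$
including messages outside $R_i(t_i)$.

Define a conjecture $\lambda$ as follows. Given $t_{-i}$, draw $m_{-i}$ from $\sigma_{-i}(t_{-i})$, and independently draw $k$ uniformly from $\{0,\dots,N-1\}$. Replace $m_{-i}$ by some $m'_{-i}\in[m_{-i}]_k$ that maximizes $u_i(\hat g(m_i,m'_{-i}),t)$. By the choice of level-0 cells, this finitely supported conjecture is concentrated on $R$.

Let $m_i^*$ be a best reply of $t_i$ to $\lambda$ in the original mechanism. Then
$$\bar w_i(m_i|t_i)-\varepsilon\le U_i(m_i,\lambda|t_i)\le U_i(m_i^*,\lambda|t_i)\le\bar w_i(m_i^*|t_i)+\varepsilon.$$
The last inequality holds because $\hat g(m_i^*,m'_{-i})\in O_i^k(m_i^*,m_{-i})$. By (★), $m_i^*\in R_i(t_i)$, so the equilibrium condition gives (3).

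*Step 3: the correspondence.* Define
$$G(t)=\sum_m\sigma(t)[m]\,\frac1N\sum_{k=0}^{N-1}O^k(m).$$
If $m\in R(t)$, then $[m]_k\subseteq R(t)$. So every point of $G(t)$ is within $\varepsilon$ of the convex hull of $F(t)$. By (2) and (3),
$$\begin{aligned}V_i(G(r_i,\cdot)|t_i)&\le\bar w_i(\sigma_i(r_i)|t_i)+2/N\\&\le\bar w_i(\sigma_i(t_i)|t_i)+2\varepsilon+2/N\\&\le V_i(G(t_i,\cdot)|t_i)+2\varepsilon+2/N.\end{aligned}$$
Set $\varepsilon=1/N$ and take a convergent subsequence as $N\to\infty$. The limit is OIC and lies in the convex hull of $F$. ∎

### Proof of Theorem 2

For each nontrivial deception $\beta$, fix $(i,t_i,r_i)$ as in Definition 2. The $\beta$-beliefs form a weakly compact set, and $V_i(Y|t_i,\pi)$ is continuous in $\pi$. There are finitely many deceptions. A finite subcover therefore gives finite sets $\mathcal Y_i$ of challenges and a number $\eta>0$ such that, in Definition 2, some $Y\in\mathcal Y_i$ always gains more than $\eta$. Fix $0<\kappa\le\min\{\eta/n,\delta/3\}$.

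*Messages.* Agent $i$ sends:

- a report $r_i\in T_i$ and an optional challenge $Y_i\in\mathcal Y_i\cup\{\varnothing\}$;
- a stake $e_i\in\{0,1,\frac12,\frac13,\dots\}$ and an index $k_i\in\mathbb N$;
- a ticket $z_i\in\mathbb Z^{\mathbb N}$, a code $c_i\in\mathbb N^{\mathbb N}$ and a proposal $f_i\in X^T$.

She is *active* if $Y_i\ne\varnothing$ or $e_i>0$. She *leads* if $z_i(l)>\max_{j\ne i}z_j(l)$ for all sufficiently large $l$. At most one agent leads.

*Codes.* Fix a countable algebra that generates the Borel sets of $M_{-i}$ and contains the events specifying $r_{-i}$. Enumerate as $\phi_i^1,\phi_i^2,\dots$ the simple functions over this algebra with values in a fixed countable dense subset of $X$. Let
$$\Phi_i(c,m_{-i})=\lim_{l\to\infty}\phi_i^{c(l)}(m_{-i})$$
when the limit exists, and a fixed point of $X$ otherwise. This function is Borel.

For every probability $\nu$ on $M_{-i}$ and every Borel $\phi:M_{-i}\to X$, some code satisfies $\Phi_i(c,\cdot)=\phi$ $\nu$-almost surely. To find it, approximate $\phi$ in measure by the enumerated functions and pass to a subsequence. If $\phi$ depends only on $r_{-i}$, equality can be obtained everywhere.

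*Outcomes.* Let $H_j=Y_j(r_{-j})$ if $j$ challenges, and $H_j=G(r)$ otherwise. Let $H=G(r)$ if nobody challenges, and $H=\frac1n\sum_jH_j$ otherwise.

The candidate outcome is $\Phi_i(c_i,m_{-i})$ if $i$ leads, and $f_1(r)$ if nobody leads. The outcome $g(m)$ is the candidate if it lies in $H$, and a fixed element of $H$ otherwise. There are finitely many possible sets $H$, so $g$ is Borel.

*Fines.* Set
$$\tau_i(m)=\kappa\Big(\mathbf 1\{Y_i\ne\varnothing\}+e_i^2+\mathbf 1\{\text{some }j\ne i\text{ is active}\}-e_i\,\mathbf 1\{\text{some active }j\ne i\text{ has }k_j=k_i-1\}\Big).$$
Fines lie in $[0,\delta]$ and vanish when nobody is active. The last term rewards naming the successor of an opponent's integer. Apt (2007) also uses a successor game in which best replies exist.

*Step 1: best replies.* Fix $t_i$ and any conjecture $\lambda$. Let $\nu=\sum_{t_{-i}}p_i(t_{-i}|t_i)\lambda(t_{-i})$, and let $\rho(\cdot|m_{-i})$ be a Borel version of the posterior on $T_{-i}$. Since $g(m)\in H$, the expected utility from the outcome is at most
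$$W(r_i,Y_i)=\int\max_{x\in H}\sum_{t_{-i}}\rho(t_{-i}|m_{-i})u_i(x,t)\,d\nu.$$

This bound is achieved for every choice of $(r_i,Y_i,e_i,k_i)$. Choose $z_i(l)$ so that $\nu\{\max_{j\ne i}z_j(l)\ge z_i(l)\}\le2^{-l}$. By the Borel–Cantelli lemma, $i$ leads almost surely. Then choose a code for a Borel maximizer of the integrand, which exists by the measurable maximum theorem.

Let $A$ be the $\nu$-probability that some opponent is active. Let $a(k)$ be the probability that some active opponent has index $k-1$. Given $(r_i,Y_i,e_i,k_i)$, the highest payoff is therefore
$$\big[W(r_i,Y_i)-\kappa\mathbf 1\{Y_i\ne\varnothing\}\big]+\kappa\big[e_ia(k_i)-e_i^2\big]-\kappa A.$$
The first bracket takes finitely many values. Since $\sum_ka(k)\le n-1$, the function $a$ has a maximum. The set of stakes is compact, so the second bracket has a maximum too. Thus the mechanism is well behaved, and every best reply maximizes both brackets. In particular:

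- if $A>0$, every best reply has $e_i>0$ and $a(k_i)>0$;
- if $A=0$, every best reply has $e_i=0$.

When $A=0$, let $\pi$ be the law of $(r_{-i},\rho)$ under $\nu$. Then
$$W(r_i,\varnothing)=V_i(G(r_i,\cdot)|t_i,\pi),\qquad W(r_i,Y)=\tfrac{n-1}nW(r_i,\varnothing)+\tfrac1nV_i(Y|t_i,\pi).\tag{4}$$
If the opponents are also truthful, OIC and the definition of a challenge give
$$W(r_i,Y_i)\le W(t_i,\varnothing)=V_i(G(t_i,\cdot)|t_i)\quad\text{for all }r_i,Y_i.\tag{5}$$

*Step 2: inactive rationalizable messages are truthful.* Let $\beta_i(t_i)$ consist of $t_i$ and the reports made in inactive messages of $R_i(t_i)$. Suppose $\beta$ is nontrivial, and take its triple $(i,t_i,r_i)$.

Some inactive message with report $r_i$ is a best reply of $t_i$ to a conjecture concentrated on $R$. Its stake is zero, so $A=0$. The associated $\pi$ is therefore a $\beta$-belief. By (4), some challenge raises $W$ by more than $\eta/n\ge\kappa$. This contradicts optimality.

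*Step 3: no active message is rationalizable.* Otherwise, choose an active rationalizable message with the smallest index $k_i$, over all agents and types. Consider a conjecture concentrated on $R$ to which it is a best reply.

If $A>0$, then $a(k_i)>0$. So some active rationalizable message has index $k_i-1$, contradicting minimality. If $A=0$, then $e_i=0$, so $Y_i\ne\varnothing$. By Step 2 the opponents are truthful. By (5), the challenge gains nothing over a truthful report, and it costs $\kappa$. This is again a contradiction.

Hence every $m\in R(t)$ is truthful and inactive, so $g(m)\in G(t)$ and $\tau(m)=0$.

*Step 4: every selection occurs.* For each $t_i$, fix a code that at every $m_{-i}$ selects a maximizer of $u_i(\cdot,(t_i,r_{-i}))$ on $G(t_i,r_{-i})$. Let $C_i(t_i)$ consist of all truthful inactive messages with this code and a constant ticket.

Take such a message, with ticket constantly equal to $l\in\mathbb Z$. Suppose every opposing type $t_j$ sends a member of $C_j(t_j)$ with ticket $l-1$. Then $i$ leads and earns $V_i(G(t_i,\cdot)|t_i)$, which is optimal by (5). So $C$ is a best-reply family, and every $R_i(t_i)$ is nonempty.

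Given a selection $f$, let every type send a member of $C$ with ticket $0$ and proposal $f$. Nobody leads, and the outcome at $t$ is $f(t)$. ∎

### Proof of Theorem 3

Necessity follows from Theorem 1 by taking limits. In (b), we use that neighborhoods of convex sets are convex.

For sufficiency, it is enough to show that every OIC correspondence $G$ is virtually implementable. We use separating outcomes, as in Abreu and Matsushima (1992). Fix a closed ball in the relative interior of $X$, of the same dimension as $X$. Let $\ell_i(t_i)$ be the unique maximizer of $\bar u_i(\cdot|t_i)$ on it. By type diversity, different types have different maximizers, so
$$\bar u_i(\ell_i(t_i)|t_i)>\bar u_i(\ell_i(r_i)|t_i)\quad\text{for }r_i\ne t_i.\tag{6}$$
For $\varepsilon\in(0,1)$, define
$$G_\varepsilon(t)=(1-\varepsilon)G(t)+\frac\varepsilon n\sum_j\ell_j(t_j).$$
This correspondence is OIC by (6), and it converges to $G$ as $\varepsilon\to0$.

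For any $r_i\ne t_i$, consider
$$Y(r_{-i})=(1-\varepsilon)G(r_i,r_{-i})+\frac\varepsilon n\Big(\ell_i(t_i)+\sum_{j\ne i}\ell_j(r_j)\Big).\tag{7}$$
By OIC of $G$ and (6), $Y$ is a challenge to $G_\varepsilon$. For any $\beta$-belief $\pi$ of $t_i$, the identity $\int\rho\,d\pi=p_i(\cdot|t_i)$ gives
$$V_i(Y|t_i,\pi)-V_i(G_\varepsilon(r_i,\cdot)|t_i,\pi)=\frac\varepsilon n\big[\bar u_i(\ell_i(t_i)|t_i)-\bar u_i(\ell_i(r_i)|t_i)\big]>0.$$
So $G_\varepsilon$ is monotone, and Theorem 2 applies. ∎

### Proof of Theorem 4

*Necessity.* If a mechanism attains $F$, the sets $R_i(t_i)$ and $R_i(r_i)$ are disjoint for $t_i\ne r_i$. A common message would force $q(t_i,\cdot)=q(r_i,\cdot)$.

Suppose the mechanism implements $F$ and an OIC inequality with $r_i\ne t_i$ is an equality. In the proof of Theorem 1(a), the message $\sigma_i(r_i)$ is then a best reply of $t_i$. By (★), it belongs to $R_i(t_i)$, contradicting disjointness. So $F$ is strictly OIC.

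Now suppose only that the mechanism attains $F$, and let $\beta$ be self-sustaining. We show that $C_i(t_i)=\bigcup_{r_i\in\beta_i(t_i)}R_i(r_i)$ is a best-reply family. This gives $C\subseteq R$, so disjointness forces $\beta$ to be trivial.

Take $r_i\in\beta_i(t_i)$ and $m_i\in R_i(r_i)$. Let $\lambda$ be a conjecture concentrated on $R$ to which $m_i$ is a best reply of $r_i$. With $\psi$ from Definition 3, put
$$\lambda'(t_{-i})=\sum_{r_{-i}}\psi(r_{-i}|t_{-i})\,\lambda(r_{-i}),$$
and let $\lambda'(t_{-i})=\lambda(t_{-i})$ when $p_i(t_{-i}|t_i)=0$. By condition 1, $\lambda'$ is concentrated on $C$.

By condition 2, each message $m_i'$ has the same expected transfer and fine for $(t_i,\lambda')$ as for $(r_i,\lambda)$. Write $g_D$ for the decision component of $g$, and extend $\Gamma$ linearly to lotteries. Then
$$U_i(m_i',\lambda'|t_i)=U_i(m_i',\lambda|r_i)+\sum_{r_{-i}}\int\Gamma\big(g_D(m_i',m_{-i}),r_{-i}\big)\,d\lambda(r_{-i}).$$
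The message $m_i$ maximizes the first term. It yields $q(r)$ almost surely under $\lambda(r_{-i})$, so by condition 3 it also maximizes the second. Hence it is a best reply of $t_i$ to $\lambda'$.

*Sufficiency.* By Theorem 2, it is enough to show that $F$ is monotone. Let $\beta$ be nontrivial, and choose $(i,t_i,r_i)$ for which no $\psi$ satisfies Definition 3. We have $r_i\ne t_i$, since a diagonal $\psi$ works for truthful reports.

Given a $\beta$-belief $\pi$, define
$$\psi(t_{-i},r'_{-i})=\int\mathbf 1\{r_{-i}=r'_{-i}\}\,\rho(t_{-i})\,d\pi.$$
It satisfies condition 1, so condition 2 or condition 3 fails.

Let $x(r_{-i})$ be a point of $F(r)$ with the largest transfer to $i$. It is her best point of $F(r)$ for every type and posterior. So the single-valued menu rule $x$ has the same values as $F(r_i,\cdot)$. For small $\theta>0$, perturb $x$ as follows.

- If condition 2 fails, choose $r^*_{-i}$ whose probability under the second marginal of $\psi$ exceeds $p_i(r^*_{-i}|r_i)$. Add $\theta\big[\mathbf 1\{r_{-i}=r^*_{-i}\}-p_i(r^*_{-i}|r_i)\big]$ to $i$'s transfer.
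- If condition 2 holds, choose $r^*=(r_i,r^*_{-i})$ and $d$ with $\Gamma(d,r^*_{-i})>\Gamma(q(r^*),r^*_{-i})$. At $r^*_{-i}$, move probability $\theta$ from $q(r^*)$ to $d$, and add $\theta[v_i(q(r^*),r^*)-v_i(d,r^*)]$ to $i$'s transfer.

Call the result $Y$. In both cases $V_i(Y|r_i)=V_i(F(r_i,\cdot)|r_i)$, and the value to $t_i$ under $\pi$ strictly increases. In the second case the increase is $\theta[\Gamma(d,r^*_{-i})-\Gamma(q(r^*),r^*_{-i})]$.

For small $\theta$, the transfers remain feasible. Strict OIC also gives $V_i(Y|t_i')<V_i(F(t_i',\cdot)|t_i')$ for every $t_i'\ne r_i$. So $Y$ is a challenge, and $F$ is monotone. ∎

### Proof of Theorem 5

We use the following result.

**Simons' inequality** (Simons, 1972). *Let $(\xi_l)$ be a uniformly bounded sequence of real functions on a set $B$. Suppose $\sum_l\alpha_l\xi_l$ attains its supremum on $B$ whenever $\alpha_l\ge0$ and $\sum_{l=1}^\infty\alpha_l=1$. Then*
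$$\sup_{b\in B}\limsup_l\xi_l(b)\ \ge\ \inf\Big\{\sup_B\xi:\ \xi\in\operatorname{conv}\{\xi_1,\xi_2,\dots\}\Big\}.$$

The next lemma is a one-sided analogue of the theorem of Rodé (1981) on separable boundaries. The use of Simons' inequality for such results follows Godefroy (1987).

**Lemma 1.** *In a well-behaved mechanism with nonempty rationalizable sets, suppose $R_i(t_i)$ is countable. For every $m_i\in M_i$ and $\varepsilon>0$, there is a finitely supported lottery $\mu_{t_i}(m_i)$ on $R_i(t_i)$ such that*
$$U_i(\mu_{t_i}(m_i),\lambda|t_i)\ge U_i(m_i,\lambda|t_i)-\varepsilon$$
*for every conjecture $\lambda$ concentrated on $R$.*

*Proof.* Suppose not. Enumerate $B=R_i(t_i)$ as $b_1,b_2,\dots$, allowing repetitions. Put $\xi_\lambda(b)=U_i(b,\lambda|t_i)-U_i(m_i,\lambda|t_i)$.

Fix $l$. As $\lambda$ ranges over conjectures concentrated on $R$, the vectors $(\xi_\lambda(b_1),\dots,\xi_\lambda(b_l))$ form a convex set. This set meets $(-\infty,-\varepsilon)^l$, since otherwise a separating hyperplane would give the required lottery. Choose $\lambda_l$ corresponding to a point of the intersection. Then $\limsup_l\xi_{\lambda_l}(b)\le-\varepsilon$ for every $b\in B$.

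Any countable convex combination $\lambda$ of the $\lambda_l$ is concentrated on $R$. A best reply to it exists and lies in $B$ by (★). Hence $\xi_\lambda$ attains its supremum on $B$, and that supremum is nonnegative. Simons' inequality now gives $-\varepsilon\ge0$, a contradiction. ∎

**(a)** We adapt the invariant-distribution argument of Hart and Schmeidler (1989). Relabel agents so that all $i<n$ have countably many rationalizable messages. For a selection $f$ of the convex hull of $F$, let
$$\gamma_i(f;t_i,r_i)=V_i(f(r_i,\cdot)|t_i)-V_i(f(t_i,\cdot)|t_i).$$
These gain vectors form a compact convex set. If no selection is BIC, this set misses the nonpositive orthant. Separation gives weights $\alpha_i(t_i,r_i)\ge0$ and $\zeta>0$ such that
$$\sum_{i,t_i,r_i}\alpha_i(t_i,r_i)\,\gamma_i(f;t_i,r_i)\ge\zeta\quad\text{for every such }f.\tag{8}$$
Diagonal gains are zero. By rescaling and adding diagonal weight, we may assume $\sum_{r_i}\alpha_i(t_i,r_i)=1$ for all $i,t_i$.

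Fix $\varepsilon>0$ and $N\ge1$. For $i<n$, consider strategies assigning to each $t_i$ a finitely supported lottery on $R_i(t_i)$. Lemma 1 defines an affine map on these strategies:
$$(K_i\sigma_i)(t_i)=\sum_{r_i}\alpha_i(t_i,r_i)\sum_{m_i}\sigma_i(r_i)[m_i]\,\mu_{t_i}(m_i).$$
Start from any such strategy $\sigma_i^0$, and let $\sigma_i=\frac1N\sum_{k=0}^{N-1}K_i^k\sigma_i^0$. Telescoping gives
$$\|(K_i\sigma_i)(t_i)-\sigma_i(t_i)\|_1\le2/N.$$
Fines vanish on rationalizable profiles. So, for every $\lambda$ concentrated on $R$,
$$\sum_{r_i}\alpha_i(t_i,r_i)\,U_i(\sigma_i(r_i),\lambda|t_i)\le U_i((K_i\sigma_i)(t_i),\lambda|t_i)+\varepsilon\le U_i(\sigma_i(t_i),\lambda|t_i)+\varepsilon+\frac2N.\tag{9}$$

Let each type of agent $n$ play a best reply to $\sigma_{-n}$, which is rationalizable by (★). The expected outcome $f(t)$ of $\sigma(t)$ lies in the convex hull of $F(t)$. Agent $n$'s gains from mimicry are nonpositive. By (9), the left side of (8) is at most $(\varepsilon+2/N)\sum_{i<n}|T_i|$. This contradicts (8) for small $\varepsilon$ and large $N$.

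**(b)** Necessity follows from (a) by taking limits. For sufficiency, let $f$ be a BIC selection and apply the proof of Theorem 3 to $G=\{f\}$. Use the finitely many challenges (7) in the mechanism of Theorem 2. They are single-valued, so every set $H$ is a singleton. Tickets, codes and proposals are then irrelevant and can be deleted, leaving countable message spaces. ∎

### Proof of Corollary 1

Suppose $F^q$ is attainable. The condition on $q$ follows from Theorem 4. Since $F^q$ is convex-valued, Theorem 1 gives an OIC correspondence $G\subseteq F^q$. Let $y_i(t)$ be the largest transfer to $i$ in $G(t)$. OIC of $G$ is then BIC of $(q,y)$. The stated inequalities hold because every point of $G(t)$ is balanced and individually rational.

Conversely, given $y$, let $G(t)$ consist of the points of $F^q(t)$ whose transfer to each $j$ is at most $y_j(t)$. The hypotheses imply
$$-\sum_{j\ne i}v_j(q(t),t)\le-y_i(t)\le\sum_{j\ne i}y_j(t).$$
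We can therefore give $i$ the transfer $y_i(t)$ and balance it by transfers in $[-v_j(q(t),t),\,y_j(t)]$ to the others. So $G(t)$ is nonempty, and $i$'s largest transfer in it is $y_i(t)$. Strict BIC of $(q,y)$ makes $G$ strictly OIC, and Theorem 4 applies. ∎

### Proof of Corollary 2

Agent $i$'s largest transfer in $F^q(r)$ is $\sum_{j\ne i}v_j(q(r),r_j)$. Her optimistic value from reporting $r_i$ is therefore the expected true surplus of $q(r_i,t_{-i})$. Uniqueness of the efficient decision, responsiveness and full support make truth-telling strictly optimal. So $F^q$ is strictly OIC.

Let $\beta$ be self-sustaining and $r_i\in\beta_i(t_i)$. By condition 2 and private values,
$$\Gamma(d,r_{-i})=p_i(r_{-i}|r_i)\,[v_i(d,t_i)-v_i(d,r_i)].$$
By condition 3 and full support, $q(r)$ maximizes the bracket. It also maximizes surplus at $r$. Adding the two objectives shows that it maximizes surplus at $(t_i,r_{-i})$. Hence $q(r_i,\cdot)=q(t_i,\cdot)$, and responsiveness gives $r_i=t_i$. So $\beta$ is trivial, and Theorem 4 applies. ∎
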